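\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sinf}{\mathfrak{S}_\infty}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\IG}{\mathrm{IG}}
\newcommand{\ev}{\mathrm{ev}}
\allowdisplaybreaks

\title{Finiteness and its failure in the complexity of quantum cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Wang proved that the set $\Sinf$ of limit states in small quantum cohomology is finite for (co)minuscule varieties and for Fano complete intersections in projective space. They asked whether this holds for all Fano varieties, or for all varieties with semisimple quantum cohomology. We answer both questions in the negative. We determine exactly which Fano complete intersections of dimension at least three in (co)minuscule varieties have finite $\Sinf$ for every reference state. For the identity and for a general reference state, we prove finiteness for all homogeneous varieties $G/P$, and for Fano complete intersections in those of Picard number one. For complete intersections in projective space we obtain the optimal bound.
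\end{abstract}

\section{Introduction}

Attaching a handle to a surface defines an operator on the state space of a two-dimensional topological quantum field theory. Couch, Fan and Shashi \cite{CFS} took this operator as the only gate, and measured the complexity of a state by the number of handles needed to prepare it. Liu and Wang \cite{LW} studied this notion for the theories given by quantum cohomology. The aim of this paper is to find how far their finiteness theorem extends.

Let $X$ be a Fano manifold. We give $H^*(X)=H^*(X,\C)$ the small quantum product $*$, with all quantum parameters equal to $1$. The \emph{handle element}, or quantum Euler class, is
\[
\Delta=\Delta_X:=\sum_{i,j}g^{ij}\,e_i*e_j ,
\]
where $\{e_i\}$ is a basis and $(g^{ij})$ is the inverse matrix of the Poincar\'e pairing $g$. Fix a \emph{reference state} $S_0=[a]\in\PP H^*(X)$. The states of finite complexity form the set
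\[
F:=\{[\Delta^{*k}*a]\mid k\ge0,\ \Delta^{*k}*a\neq0\},\qquad\text{and we put}\quad \Sinf:=\overline F\setminus F .
\]
Thus $\Sinf$ consists of the states which can be prepared within every positive tolerance, but not exactly.

By \cite[Theorem 1.1]{LW}, for every reference state, $\Sinf$ has at most $\theta$ points if $X$ is (co)minuscule, where $\theta$ is the order of the point class. It has at most $2$ points if $X$ is a Fano complete intersection of dimension at least $3$ in projective space. Liu and Wang ask whether $\Sinf$ is finite for all Fano varieties, or whenever the quantum cohomology is semisimple. We know of no later work on this question.

Our first result settles it for the natural class which combines their two families. Throughout, a \emph{Fano complete intersection} in a homogeneous variety of Picard number one is assumed to be smooth, of positive codimension, and of dimension at least $3$.

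\begin{theorem}\label{thm:main1}
Let $X$ be a Fano complete intersection in a (co)minuscule variety $Y$. Then $\Sinf$ is finite for every reference state if and only if $Y$ is isomorphic to one of
\begin{gather*}
\PP^n,\quad \text{a quadric},\quad \Gr(2,n),\quad \Gr(3,6),\quad \Gr(3,9),\quad \Gr(4,8),\\
\LG(n,2n)\ (n\le5),\quad \OG(n,2n)\ (n\le7),\quad E_6/P_1,\quad E_7/P_7 .
\end{gather*}
For every other $Y$, the set $\Sinf$ is uncountable for some reference state. If $Y=\PP^n$ and $X$ is not a quadric, then $\Sinf$ is empty for every reference state.
\end{theorem}

\noindent
This combines Theorem \ref{thm:class} and Corollary \ref{cor:Pn}. For quadrics the maximal size of $\Sinf$ is $1$ by \cite[\S3.2]{LW}, so the optimal bound is now known for every Fano complete intersection in $\PP^n$. A smooth hyperplane section of $\Gr(3,7)$ has semisimple small quantum cohomology \cite{BG}. Hence both questions have a negative answer, even in Picard number one.

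The reference state suggested in \cite{CFS} is the identity $[\one]$. For this state, finiteness holds much more widely. Let $\tau$ be the Fano index of $X$, and set
\[
N:=\frac{\tau}{\gcd(\tau,\dim X)} .
\]

\begin{theorem}\label{thm:main2}
Suppose that either
\begin{enumerate}
\item[(i)] $X=G/P$, where $G$ is simple and $P$ is any proper parabolic subgroup, or
\item[(ii)] $X$ is a Fano complete intersection in a variety $G/P$ of Picard number one.
\end{enumerate}
There is a linear subspace $W\subset H^*(X)$ with $\one\notin W$ such that, for all $S_0=[a]$ with $a\notin W$, the set $\Sinf$ has at most $N$ points in case (i) and at most $\max\{N,2\}$ points in case (ii).

In case (i), if the quantum cohomology is semisimple and $X$ is not a projective space, then $\Sinf$ has exactly $N$ points for $S_0=[\one]$.
\end{theorem}

\noindent
The two cases are Corollaries \ref{cor:GP} and \ref{cor:CI}. For (co)minuscule varieties $N$ divides $\theta$ and can be much smaller: $\Gr(k,k^2)$ has $N=1$ and $\theta=k$.

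The next result shows that the restriction on the reference state can be removed for some further homogeneous varieties, but not for all. We write $\IG(k,2n)$ for the Grassmannian of isotropic $k$-planes in a symplectic space $\C^{2n}$.

\begin{theorem}\label{thm:main3}
If $X$ is a (co)adjoint variety of Picard number one, or a Fano complete intersection in one, then $\Sinf$ has at most $2N$ points for every reference state. In contrast, $\Sinf$ is uncountable for some reference state if $X=\IG(3,8)$, or if $X=\IG(k,2n)$ with $k\ge3$ and $n$ sufficiently large in terms of $k$.
\end{theorem}

\noindent
This follows from Propositions \ref{prop:real}, \ref{prop:IG38} and \ref{prop:IG}. Finally, Theorem \ref{thm:main2} does not extend to all Fano manifolds.

\begin{theorem}\label{thm:main4}
The blow-up of $\PP^3$ at a point is a toric Fano threefold with semisimple quantum cohomology for which $\Sinf$ is uncountable when $S_0=[\one]$.
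\end{theorem}

Our results stop short of a classification of all $G/P$ for arbitrary reference states. We expect that, in Picard number one, finiteness holds only for (co)minuscule and (co)adjoint varieties, but we have not proved this. We also do not know whether $\Sinf$ is finite for $S_0=[\one]$ on every Fano manifold of Picard number one.

The proofs rest on a study of the eigenvalues of $\Delta$. The algebraic properties of $\Delta$ which we use go back to Abrams \cite{A}. For $G/P$ we build on the Perron--Frobenius argument of Cheong and Li \cite{CL} for the first Chern class, and on a positivity theorem of Perrin \cite{Pe}. For complete intersections we derive the eigenvalues from those of the ambient space by the quantum Lefschetz theorem \cite{CG,Co}. The closest earlier computations are those of Buch--Pandharipande \cite{BuP} and Cela \cite{Ce} in projective space, and the Quot scheme counts of Marian and Sinha \cite{MS} for hypersurfaces in Grassmannians.

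Section \ref{sec:prelim} reduces the size of $\Sinf$ to a question about eigenvalues. Section \ref{sec:GP} treats $G/P$, and Section \ref{sec:CI} treats complete intersections. The classification is proved in Section \ref{sec:class}. Section \ref{sec:ex} contains the remaining counterexamples. The appendix proves a lemma on sums of roots of unity.

\section{Preliminaries}\label{sec:prelim}

\subsection{The handle element}

Degrees are complex degrees, and powers and products of classes are quantum products unless stated otherwise. The even cohomology $H^{\ev}(X)$ is a commutative algebra graded by $\mathbb Z/\tau$, and $\Delta$ is a rational class of degree $\dim X$ modulo $\tau$. A \emph{character} of an algebra is a unital homomorphism to $\C$. Let $\mu_n$ be the group of $n$-th roots of unity. An element $\xi\in\mu_\tau$ acts on characters by $(\xi\cdot\rho)(a)=\xi^{\deg a}\rho(a)$.

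The definition of $\Delta$ gives, for every even class $a$,
\begin{equation}\label{eq:str}
\int_X\Delta*a=\operatorname{str}(a*),
\end{equation}
where the supertrace is taken on $H^*(X)$. The following consequence is essentially in \cite{A}.

\begin{lemma}\label{lem:socle}
Let $B\subset H^{\ev}(X)$ be a unital subalgebra containing $\Delta$. The eigenvalues of $\Delta*$ on $H^*(X)$ are the values of the characters of $B$ at $\Delta$. The component of $\Delta^2$ vanishes in every local factor of $B$ of dimension greater than $1$. Moreover,
\begin{equation}\label{eq:dec}
H^*(X)=\ker(\Delta^2*)\oplus\bigoplus_{\lambda\ne0}E_\lambda,\qquad E_\lambda:=\ker(\Delta*-\lambda).
\end{equation}
\end{lemma}

\begin{proof}
If $b\in B$ is nilpotent, then \eqref{eq:str} gives $\int\Delta*b*a=0$ for all even $a$. Hence $\Delta*b=0$. In a local factor with nonzero maximal ideal, $\Delta$ annihilates that ideal. It therefore belongs to the ideal and has square zero. In the other factors $\Delta$ is a scalar. Decomposing $H^*(X)$ by the primitive idempotents of $B$ proves the lemma.
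\end{proof}

\subsection{Limits of states}

We say that $\lambda\in\C$ has \emph{rational argument} if $\lambda=0$ or $\arg\lambda\in\pi\mathbb Q$. For $a\in H^*(X)$, let $a_\lambda$ be its component in $E_\lambda$ under \eqref{eq:dec}. Among the $\lambda\ne0$ with $a_\lambda\neq0$, let $\Sigma(a)$ be the set of those of largest modulus. The next lemma is a form of the analysis in \cite[\S4.2]{CFS} and \cite[Appendix A]{LW}.

\begin{lemma}\label{lem:limit}
Let $S_0=[a]$.
\begin{enumerate}
\item[(a)] If all ratios of elements of $\Sigma(a)$ lie in $\mu_n$, then $|\Sinf|\le n$.
\item[(b)] If one of these ratios is not a root of unity, then $\Sinf$ is uncountable.
\item[(c)] $\Sinf$ is finite for every reference state if and only if every eigenvalue of $\Delta$ has rational argument. Otherwise it is uncountable for some reference state.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Sigma=\Sigma(a)$ is empty, then $F$ is finite and $\Sinf=\emptyset$. Otherwise $\Delta^k*a=\sum_\lambda\lambda^ka_\lambda$ for $k\ge2$. Let $\Gamma$ be the closed subgroup of the torus $(S^1)^\Sigma/S^1$ generated by $(\lambda/|\lambda|)_{\lambda\in\Sigma}$. The limits of convergent subsequences of $[\Delta^k*a]$ form the set
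\begin{equation}\label{eq:Omega}
\Omega=\Big\{\Big[\sum_{\lambda\in\Sigma}t_\lambda a_\lambda\Big]\ \Big|\ t\in\Gamma\Big\}\cong\Gamma,
\end{equation}
and $\Sinf=\Omega\setminus F$. In case (a), $|\Gamma|\le n$. In case (b), $\Gamma$ has positive dimension, while $F$ is countable.

The spectrum of $\Delta$ is stable under complex conjugation. If $\lambda$ has irrational argument, apply (b) to a sum of eigenvectors for $\lambda$ and $\bar\lambda$. If all arguments are rational, apply (a). This proves (c).
\end{proof}

\section{Homogeneous varieties}\label{sec:GP}

Let $X=G/P$ with $G$ simple. The Schubert classes $\sigma_w$ have nonnegative integral structure constants, and the Poincar\'e dual basis $\{\sigma_w^\vee\}$ again consists of Schubert classes. Cheong and Li \cite{CL} proved that the matrix of $c_1(X)*$ in this basis is nonnegative and irreducible, and that its eigenvalues of largest modulus are $\xi T$, $\xi\in\mu_\tau$, where $T>0$. These eigenvalues are simple by the Perron--Frobenius theorem.

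\subsection{The largest eigenvalues of $\Delta$}

\begin{proposition}\label{prop:perron}
There is a character $\rho_+$ such that $\rho_+(\sigma_w)>0$ and $|\rho(\sigma_w)|\le\rho_+(\sigma_w)$ for all $w$ and all characters $\rho$. Moreover $|\rho(\Delta)|\le\rho_+(\Delta)$, with equality if and only if $\rho=\xi\cdot\rho_+$ for some $\xi\in\mu_\tau$.
\end{proposition}

\begin{proof}
Let $\rho_+$ be the unique character with $\rho_+(c_1)=T$. The vector $(\rho_+(\sigma_w))_w$ is a left Perron eigenvector and $\rho_+(\one)=1$, so its entries are positive. It is also a left eigenvector of the nonnegative matrix of each $\sigma_u*$. Hence $\rho_+(\sigma_u)$ is the spectral radius of that matrix. Since $\Delta=\sum_w\sigma_w*\sigma_w^\vee$, both inequalities follow. Equality clearly holds for $\xi\cdot\rho_+$.

Suppose that $|\rho(\Delta)|=\rho_+(\Delta)$. Then $\rho(\sigma_w)=\eta_w\rho_+(\sigma_w)$ with $|\eta_w|=1$ for every $w$. If $\sigma_w$ occurs in $\sigma_{u_1}*\cdots*\sigma_{u_s}$, the equality case of the triangle inequality gives
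\begin{equation}\label{eq:phase}
\eta_w=\eta_{u_1}\cdots\eta_{u_s}.
\end{equation}

Let $D_i$ be the Schubert divisors and $\omega_i$ the corresponding fundamental weights. By the Borel--Hirzebruch degree formula, $\int(\sum t_iD_i)^{\dim X}$ is a positive multiple of $\prod_\alpha\langle\sum t_i\omega_i,\alpha^\vee\rangle$. Here $\alpha$ runs over the positive roots outside the Levi subgroup of $P$. The factor of the highest coroot contains every $t_i$. So there is a monomial $D$ of degree $\dim X-1$ in the $D_i$ such that the point class occurs in $D*D_i$ for all $i$.

By \eqref{eq:phase}, all $D_i$ have the same phase $\eta$. Thus $\rho(c_1)=\eta T$. It follows that $\eta\in\mu_\tau$, and $\rho=\eta\cdot\rho_+$ because this eigenvalue is simple.
\end{proof}

\begin{corollary}\label{cor:GP}
Theorem \ref{thm:main2} holds in case (i).
\end{corollary}

\begin{proof}
The eigenvalues of $\Delta$ of largest modulus are $\xi^{\dim X}\rho_+(\Delta)$, $\xi\in\mu_\tau$. They form the set $\rho_+(\Delta)\mu_N$. Let $W$ be the sum of all the other summands in \eqref{eq:dec}. The component of $\one$ in each nonzero $E_\lambda$ is a nonzero idempotent, so $\one\notin W$. The bound follows from Lemma \ref{lem:limit}(a).

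For $a=\one$, the set $\Omega$ in \eqref{eq:Omega} has exactly $N$ points. They lie in the ideal spanned by the $\tau$ idempotents of the characters $\xi\cdot\rho_+$. If $X$ is not a projective space, then $\tau\le\dim X<\dim H^*(X)$, so this ideal is proper. In the semisimple case $\Delta$ is invertible \cite{A}, and no power of $\Delta$ lies in this ideal. Hence $\Sinf=\Omega$.
\end{proof}

\subsection{A necessary condition for finiteness}

The integral classes form a finite $\mathbb Z$-algebra under $*$. Characters therefore take algebraic integer values on them, and they are permuted by $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$.

\begin{lemma}\label{lem:galois}
Suppose that $\Sinf$ is finite for every reference state, and let $\rho$ be a Galois conjugate of $\rho_+$. Then there is $\omega\in\mu_{2\tau}$ such that $\omega^{\deg a}\rho(a)$ is real for every homogeneous rational class $a$.
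\end{lemma}

\begin{proof}
Write $\rho=\gamma\circ\rho_+$ on rational classes. By Lemma \ref{lem:limit}(c), $\overline{\rho(\Delta)}=\zeta\rho(\Delta)$ for a root of unity $\zeta$. The character $\gamma^{-1}\circ\bar\rho$ takes the value $\gamma^{-1}(\zeta)\rho_+(\Delta)$ at $\Delta$. By Proposition \ref{prop:perron} it equals $\xi\cdot\rho_+$ for some $\xi\in\mu_\tau$. Hence $\bar\rho=\gamma(\xi)\cdot\rho$, and any square root $\omega$ of $\gamma(\xi)$ will do.
\end{proof}

\section{Fano complete intersections}\label{sec:CI}

Let $Y=G/P$ have Picard number one, ample generator $h$ and index $\tau_Y$. Let $\iota:X\hookrightarrow Y$ be a Fano complete intersection, cut out by a section $s$ of $E=\bigoplus_{j=1}^L\mathcal O(m_j)$ with all $m_j\ge1$. Set
\begin{gather*}
r=\dim X,\qquad |\mm|=\sum m_j,\qquad \tau=\tau_Y-|\mm|,\\
\delta=\prod m_j,\qquad M=\prod m_j^{m_j},\qquad \mm!=\prod m_j!\,.
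\end{gather*}

By Lefschetz theory there is an orthogonal decomposition $H^*(X)=A\oplus V$, where $A=\iota^*H^*(Y)$ and $V=\ker\iota_*\subset H^r(X)$. The subspace $A$ consists of the classes invariant under the monodromy of the family of smooth complete intersections of type $\mm$. Gromov--Witten invariants are monodromy invariant. Hence $A$ is a subalgebra containing $\Delta_X$, and $V=A^\perp$ is an $A$-module.

\subsection{Quantum cohomology of complete intersections}

Let $R=H^*(Y)\otimes\C[Q]$ be the graded small quantum cohomology ring of $Y$. Define $\Lambda:R\to\C$ by
\begin{equation}\label{eq:Lambda}
\Lambda(f)=\sum_{d\ge0}\delta M^d\,[Q^d]\int_Yh^{d|\mm|+L}*f ,
\end{equation}
where $[Q^d]$ extracts a coefficient. For homogeneous $f$, only a term with $\deg f=r+d\tau$ can be nonzero.

Let $F_p$ be the variety of lines in $Y$ through a point $p$, and let $\psi$ be the first Chern class of the cotangent line at $p$. Put
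\[
c=\mm!\int_{F_p}\psi^{|\mm|-1}\ \text{ if }\tau=1,\qquad c=0\ \text{ if }\tau>1,\qquad\text{and}\quad \hat h=\iota^*h+c\one .
\]

\begin{lemma}\label{lem:QL}
There is a surjective linear map $\phi:H^*(Y)\to A$ such that $\phi(h)=\hat h$ and, for all $a_1,\dots,a_l\in H^*(Y)$,
\begin{equation}\label{eq:master}
\int_X\phi(a_1)*\cdots*\phi(a_l)=\Lambda(a_1*\cdots*a_l).
\end{equation}
\end{lemma}

\begin{proof}
In this proof we keep the quantum parameter $q$ of $X$. Let $S^Y(t,z)$ be the standard fundamental solution of the big quantum connection of $Y$, which equals $e^{t/z}$ modulo $Q$. It satisfies
\begin{equation}\label{eq:S}
z\partial_aS^Y=S^Y\circ(a*_t),\qquad g\big(S^Y(t,-z)a,\,S^Y(t,z)b\big)=g(a,b),
\end{equation}
and the same holds for $S^X$. Write $J=S^Y\one=\sum_dQ^dJ_d$. The divisor equation reads $z\partial_hJ_d=(h+dz)\cup J_d$. Using cup products, define
\[
I(t,z)=\sum_{d\ge0}q^d\,\iota^*\Big(J_d(t,z)\prod_{j=1}^L\prod_{k=1}^{m_jd}(m_jh+kz)\Big).
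\]
The quantum Lefschetz theorem \cite[Theorem 2]{CG}, combined with \cite[Theorem 1.1]{Co}, says that $-zI(t,-z)$ lies on the Givental cone of $X$. This means that
\begin{equation}\label{eq:cone}
I(t,z)=S^X(\sigma(t),z)\,f(t,z)
\end{equation}
for power series $\sigma$ and $f$ in $q,t$, with coefficients in $H^{\ev}(X)$ and $H^{\ev}(X)[z]$ respectively, such that $\sigma\equiv\iota^*t$ and $f\equiv\one$ modulo $q$.

The coefficient of $q^d$ on the right of \eqref{eq:cone} is $e^{\iota^*t/z}(\sigma_d/z+f_d)$ plus terms involving only earlier coefficients. Thus $\sigma$ and $f$ are unique. Consequently they are monodromy invariant, and they are homogeneous of degrees $1$ and $0$. Here $\deg q=\tau$, $\deg z=1$, and the coordinate dual to a class $a$ has degree $1-\deg a$. Set $\phi(a)=\partial_a\sigma|_{t=0,\,q=1}\in A$. This is $\iota^*a$ plus classes of lower degree, so $\phi$ is surjective.

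For $t=t_1h$, homogeneity forces $f=\one$, so $\sigma$ is the coefficient of $z^{-1}$ in $I$. The $H^0$-component of $J_1(t_1h,z)$ is $e^{t_1}z^{-\tau_Y}\int_{F_p}\psi^{\tau_Y-2}$. Hence $\sigma(t_1h)=t_1\iota^*h+cqe^{t_1}\one$. This gives $\phi(h)=\hat h$, and shows that the product at $\sigma(0)$ is the small quantum product.

We now use the computation behind Givental's polynomiality argument \cite{G1}. Put
\[
\mathcal D=(z\partial_{a_1})\cdots(z\partial_{a_l}),\qquad \Pi_d(x,z)=\prod_{j=1}^L\prod_{k=0}^{m_jd}(m_jx-kz).
\]
If $d=d_1+d_2$, then
\[
\prod_j\Big(m_jh\prod_{k=1}^{m_jd_1}(m_jh-kz)\prod_{k=1}^{m_jd_2}(m_jh+kz)\Big)=\Pi_d(h+d_2z,z).
\]
The projection formula and the divisor equation therefore give
\[
g\big(I(t,-z),\mathcal DI(t,z)\big)=\sum_dq^d\,[Q^d]\,g\big(J(t,-z),\,\Pi_d(z\partial_h,z)\,\mathcal DJ(t,z)\big).
\]
By \eqref{eq:S} and \eqref{eq:cone}, neither side contains negative powers of $z$. Moreover, at $z=0$ each derivative $z\partial_a$ acts as quantum multiplication, by $\partial_a\sigma$ on the left and by $a$ on the right. Since $\Pi_d(x,0)=\delta M^dx^{d|\mm|+L}$, setting $z=0$, $t=0$ and $q=1$ gives \eqref{eq:master}.
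\end{proof}

The next lemma is known when $Y$ is a projective space; see \cite{BuP,Ke}.

\begin{lemma}\label{lem:van}
We have $\hat h*V=0$.
\end{lemma}

\begin{proof}
Let $v,w\in V$. For dimension reasons $g(h*v,w)=0$ if $\tau>1$. If $\tau=1$, it equals the degree one invariant $\langle v,w\rangle_1$. It remains to show that $\langle v,w\rangle_1=-c\,g(v,w)$ in this case.

Let $Z$ be the variety of triples $(\ell,p_1,p_2)$, where $\ell\subset Y$ is a line, $p_1\in\ell\cap X$ and $p_2\in\ell$. It is smooth because $Y$ is homogeneous. Let $D\subset Z$ be the divisor $p_1=p_2$. The section $s$ induces a section of the bundle with fiber $H^0(\ell,E(-p_1))$. By \cite{KKP}, its localized Euler class is the virtual class of $\overline{\mathcal M}_{0,2}(X,1)$.

This bundle surjects onto $\ev_2^*E(-D)$, with kernel the bundle $E'$ whose fiber is $H^0(\ell,E(-p_1-p_2))$. The induced section $s'$ of $\ev_2^*E(-D)$ is $\ev_2^*s$ divided by the equation of $D$. Write $\mathbb Z(\cdot)$ for the localized Euler class of a section. The residual formula \cite[Example 14.1.4]{Fu} gives, in the homology of $\ev_2^{-1}(X)$,
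\[
\mathbb Z(\ev_2^*s)=\mathbb Z(s')+\sum_{i=1}^Lc_{L-i}(\ev_2^*E)\,(-D)^{i-1}\cap[D].
\]
Integrate the cup product of $e(E')$, $\ev_1^*v$ and $\ev_2^*w$ over both sides. The left side gives $0$, because $\iota_*w=0$. The first term on the right gives $\langle v,w\rangle_1$.

On $D$ we have $\ev_1=\ev_2$, and $v\cup w=g(v,w)[pt]$. So the remaining integral reduces to $F_p$. There $\ev_2^*E$ is trivial, $-D$ restricts to $\psi$, and $e(E')=\prod_j\prod_{k=2}^{m_j}(k\psi)=\mm!\,\psi^{|\mm|-L}$. The remaining integral is therefore $c\,g(v,w)$, as required.
\end{proof}

\subsection{Eigenvalues of $\Delta$}

\begin{theorem}\label{thm:eig}
There is a decomposition of algebras $A=A'\times A_0$, where $\hat h$ is invertible in $A'$ and nilpotent in $A_0$, with the following properties.
\begin{enumerate}
\item[(a)] The values at $\Delta_X$ of the characters of $A'$ are the numbers
\begin{equation}\label{eq:eig}
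\lambda=\frac{\tau}{\delta\,\tau_Y}\,\frac{\rho(\Delta_Y)}{\rho(h)^{\dim Y}}\;x^r,\qquad x^\tau=M\rho(h)^{\tau_Y},
\end{equation}
where $\rho$ runs over the characters of $H^*(Y)$ with $\rho(h)\neq0$.
\item[(b)] The algebra $A_0$ is zero or local. In the latter case the value $\lambda_0$ of its character at $\Delta_X$ is real, and $\lambda_0=0$ if $N>1$ or $\dim A_0>1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Step 1. Identify $A$ as a quotient of $R$.

Let $R_\Lambda$ be the quotient of $R$ by the largest ideal contained in $\ker\Lambda$. By \eqref{eq:Lambda}, this ideal contains $Q-Mh^{|\mm|}$. Hence $\operatorname{Sym}H^*(Y)$ surjects onto $R_\Lambda$. It also surjects onto $A$ through $\phi$. By \eqref{eq:master}, the two quotients induce the same linear form on $\operatorname{Sym}H^*(Y)$. The pairing is nondegenerate on both, so the two kernels agree. Thus $A\cong R_\Lambda$, with $\hat h$ corresponding to $h$ and $\int_X$ to $\Lambda$.

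Step 2. Construct $A'$.

Let $R'$ be the largest direct factor of $R/(Q-1)$ in which $h$ is invertible. Let $C$ be its part of degree $0$ modulo $\tau_Y$, and put $u=h^{\tau_Y}\in C$. Then $R'=C[h]/(h^{\tau_Y}-u)$. The form $\varepsilon(b)=\int_Yb\,h^{\dim Y}$ makes $C$ a Frobenius algebra. Let $\Delta_C$ be its handle element. Define
\[
A'=C[x]/(x^\tau-Mu),\qquad 
\Lambda'(b\,x^{r+j})=\begin{cases}\delta\,\varepsilon(b),&j=0,\\ 0,&0<j<\tau .\end{cases}
\]
Let $\{b_i\}$ and $\{b^i\}$ be dual bases of $C$. Then $\{b_ih^j\}$ and $\{b^ih^{\dim Y-j}\}$, $0\le j<\tau_Y$, are dual bases of $R'$. Likewise $\{b_ix^j\}$ and $\{\delta^{-1}b^ix^{r-j}\}$, $0\le j<\tau$, are dual bases of $A'$. The handle elements of $R'$ and $A'$ are therefore
\begin{equation}\label{eq:handles}
\tau_Y\,\Delta_C\,h^{\dim Y}\qquad\text{and}\qquad\tau\,\delta^{-1}\Delta_C\,x^r .
\end{equation}

Step 3. Split off $A'$.

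For $f\in R$ homogeneous of degree $j$, let $\bar f$ be its image in $R'$, and put $\pi(f)=(\bar fh^{-j})x^j$. This defines an algebra homomorphism $\pi:R\to A'$. Its image contains the unit $x$, and hence $x^{-1}$ and $C$. So $\pi$ is surjective.

Suppose that $j=r+d\tau$ with $d$ large. Then $h^{d|\mm|+L}$ annihilates the factor complementary to $R'$, and
\[
\Lambda(f)=\delta M^d\int_Y(\bar fh^{-j})\,h^{\dim Y+d\tau_Y}=\delta\,\varepsilon\big(\bar fh^{-j}(Mu)^d\big)=\Lambda'(\pi(f)).
\]
Both ends vanish if $j\not\equiv r\pmod\tau$. Thus $\Lambda-\Lambda'\circ\pi$ vanishes on the ideal $R_{\ge j_0}$ for some $j_0$. The map $R\to A'\times R/R_{\ge j_0}$ is surjective, since $h^{j_0}$ is a unit in the first factor and zero in the second. Therefore $R_\Lambda=A'\times A_0$, where $A_0$ is a quotient of the local algebra $R/R_{\ge j_0}$.

Step 4. Evaluate $\Delta_X$.

By Lemma \ref{lem:van}, the idempotent of $A'$ annihilates $V$. So \eqref{eq:str} shows that the component of $\Delta_X$ in $A'$ is the handle element of $A'$. Now (a) follows from \eqref{eq:handles}.

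If $A_0\ne0$, its character is the only character of $A$ vanishing at $\hat h$. The class $\hat h$ is real and homogeneous modulo $\tau$. Hence this character is fixed by complex conjugation and by $\mu_\tau$. So $\lambda_0$ is real and $\lambda_0=\xi^r\lambda_0$ for all $\xi\in\mu_\tau$, which forces $\lambda_0=0$ if $N>1$. The case $\dim A_0>1$ is Lemma \ref{lem:socle}.
\end{proof}

By Lemma \ref{lem:socle}, this theorem lists all eigenvalues of $\Delta_X$ on $H^*(X)$. Since $\tau$ divides $rN$, formula \eqref{eq:eig} gives
\begin{equation}\label{eq:power}
\lambda^N=\kappa\,\rho(\Delta_Y)^N\rho(h)^{\nu},\qquad 
\nu:=\frac{rN}{\tau}\,\tau_Y-N\dim Y=\frac N\tau\,(r|\mm|-\tau L),
\end{equation}
where $\kappa>0$ does not depend on $\rho$. The integer $\nu$ is nonnegative if $\tau\le r$, and positive if $\tau<r$.

\subsection{The size of $\Sinf$}

\begin{corollary}\label{cor:CI}
Theorem \ref{thm:main2} holds in case (ii).
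\end{corollary}

\begin{proof}
If $\tau>r$, then $X$ is a projective space and Corollary \ref{cor:GP} applies. Otherwise $\nu\ge0$. By \eqref{eq:power} and Proposition \ref{prop:perron}, the numbers \eqref{eq:eig} have largest modulus exactly when $\rho=\xi\cdot\rho_+$ with $\xi\in\mu_{\tau_Y}$. For these characters they form a set $\lambda_+\mu_N$ with $\lambda_+>0$.

If $N>1$, these are all the eigenvalues of largest modulus, by Theorem \ref{thm:eig}(b). If $N=1$, the eigenvalues of largest modulus are real. Define $W$ as in Corollary \ref{cor:GP} and apply Lemma \ref{lem:limit}(a).
\end{proof}

\begin{corollary}\label{cor:Pn}
If $Y=\PP^n$ and $X$ is not a quadric, then $\Delta^{N+2}$ is a positive multiple of $\Delta^2$. Hence $\Sinf=\emptyset$ for every reference state.
\end{corollary}

\begin{proof}
Here $C=\C$, so $\dim A'=\tau$ and $\dim A_0=r+1-\tau$. This dimension is not $1$, as $X$ is not a quadric. So every nonzero eigenvalue has the form \eqref{eq:eig} and satisfies $\lambda^N=\lambda_+^N$. The first claim follows from \eqref{eq:dec}. It implies that $F$ is finite.
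\end{proof}

\begin{remark}
For $Y=\PP^n$ and $\tau=1$, the results above give $\int\hat h^j=0$ for $j<r$, $\int\hat h^{j}=\delta M^{j-r}$ for $j\ge r$, and $\operatorname{str}(\hat h^j*)=M^j$ for $j\ge1$. By \eqref{eq:str},
\[
\Delta=\delta^{-1}\big(\chi(X)\,\hat h^r+(1-\chi(X))M\,\hat h^{r-1}\big).
\]
When $\chi(X)\neq r+1$, this differs from the expression used in \cite[\S7.3.2]{LW}, which is quoted there from \cite{Ce}. That expression gives $\Delta$ a nontrivial Jordan block with nonzero eigenvalue, which Lemma \ref{lem:socle} excludes. The bound $2$ stated in \cite{LW} remains true by Corollary \ref{cor:Pn}.
\end{remark}

\section{(Co)minuscule and (co)adjoint varieties}\label{sec:class}

\subsection{Real spectrum in degree zero}

Let $H_0\subset H^*(Y,\mathbb R)$ be the subalgebra of classes of degree $0$ modulo $\tau_Y$. Consider the bilinear form on $H_0$ which sends $(a,b)$ to the coefficient of $\one$ in $a*b$. Perrin \cite[Theorem 2 and \S3.3]{Pe} proved that it is positive definite for the following varieties:
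\begin{enumerate}
\item[(P1)] $\PP^n$, quadrics, $\Gr(2,n)$, $\LG(n,2n)$ for $n\le4$, $\OG(n,2n)$ for $n\le6$, $E_6/P_1$ and $E_7/P_7$;
\item[(P2)] the adjoint varieties of Picard number one, and the hyperplane sections $\IG(2,2n)\subset\Gr(2,2n)$ and $F_4/P_4\subset E_6/P_1$.
\end{enumerate}
These lists include all (co)adjoint varieties of Picard number one.

\begin{proposition}\label{prop:real}
Let $Y$ be as in (P1) or (P2), and let $X$ be $Y$ or a Fano complete intersection in $Y$. Then $|\Sinf|\le2N$ for every reference state.
\end{proposition}

\begin{proof}
Multiplication by an element of $H_0$ is self-adjoint for Perrin's form. Hence every character of $H^*(Y)$ is real on $H_0$. If $X=Y$, then $\Delta^N\in H_0$. Otherwise, $\Delta_Y^Nh^\nu$ in \eqref{eq:power} has degree divisible by $\tau_Y$, so it is a quotient of an element of $H_0$ by a power of $h^{\tau_Y}\in H_0$. In both cases $\lambda^N$ is real for every eigenvalue $\lambda$ of $\Delta_X$. Apply Lemma \ref{lem:limit}(a).
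\end{proof}

\subsection{The classification}

Let $Y$ be (co)minuscule, and let $\theta$ be the order of its point class. By \cite[Theorem 1.3]{LW}, $\rho(\Delta_Y)/\rho([pt])>0$ for every character $\rho$. Therefore
\begin{equation}\label{eq:theta}
\rho(\Delta_Y)^\theta>0 .
\end{equation}

We also need the eigenvalues of $h$ in the classical cases, which are given in \cite[\S\S3--5]{CMP} and \cite{Ch}. For $\Gr(k,n)$ they are the sums of $k$ distinct elements of $\mu_n$, multiplied by a fixed element of $\mu_{2n}$. For $\OG(m+1,2m+2)$ and $\LG(m-1,2m-2)$ they are, up to a positive constant, the sums $x_1+\dots+x_m$ in which the $x_j^2$ are the $m$ distinct $m$-th roots of $(-1)^{m-1}$. In the Lagrangian case one also requires $\prod x_j=1$. Multiplying all $x_j$ by $\zeta=e^{\pi i/m}$ changes the sign of this product. So in both cases, up to positive factors and elements of $\mu_{4m}$, the eigenvalues are all the sums $\sum_{j=0}^{m-1}\pm\zeta^j$.

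\begin{theorem}\label{thm:class}
Let $X$ be a Fano complete intersection in a (co)minuscule variety $Y$. If $Y$ is in (P1), then $|\Sinf|\le2N$ for every reference state. If $Y$ is one of
\[
\Gr(3,6),\quad\Gr(3,9),\quad\Gr(4,8),\quad\LG(5,10),\quad\OG(7,14),
\]
then $|\Sinf|\le4\theta\tau_YN$ for every reference state. In all other cases $\Sinf$ is uncountable for some reference state.
\end{theorem}

\begin{proof}
The first claim is Proposition \ref{prop:real}. For the five listed varieties, Lemma \ref{lem:sums} shows that the eigenvalues of $h$ have rational argument. By \eqref{eq:cyc}, $\rho(h)^{4\tau_Y}\ge0$ for all $\rho$. Then \eqref{eq:power} and \eqref{eq:theta} give $\lambda^{4\theta\tau_YN}\ge0$ for every eigenvalue $\lambda$ of $\Delta_X$, including the real number $\lambda_0$. Apply Lemma \ref{lem:limit}(a).

Every remaining $Y$ is an ordinary, Lagrangian or orthogonal Grassmannian. By Lemma \ref{lem:sums}, it has a character $\rho$ such that $\rho(h)$ has irrational argument. As $Y$ is neither a projective space nor a quadric, we have $\tau_Y<\dim Y$. Hence $\tau<r$ and $\nu>0$. By \eqref{eq:power} and \eqref{eq:theta}, the corresponding eigenvalues of $\Delta_X$ have irrational argument. Apply Lemma \ref{lem:limit}(c).
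\end{proof}

Together with Corollary \ref{cor:Pn}, this proves Theorem \ref{thm:main1}.

\section{Further examples with uncountable $\Sinf$}\label{sec:ex}

\subsection{The blow-up of $\PP^3$}

\begin{proof}[Proof of Theorem \ref{thm:main4}]
Let $E$ be the exceptional divisor, and let $h$ be the pull-back of the hyperplane class under the projection to $\PP^2$. The Batyrev relations \cite{Ba,G2} are $h^3=E$ and $E*(E+h)=\one$. So the quantum cohomology is $\C[h]/(f)$ with $f=h^6+h^4-1$. It is semisimple because $f$ has simple roots.

We have $\int h^j=0$ for $j\le4$, and $\int h^5=\int h^2\cup E=1$. The pairing is therefore the residue pairing of $f$, and $\Delta=f'(h)=6h^5+4h^3$. Thus the eigenvalues of $\Delta$ are $\pm2\sqrt w$, where
\[
w=u^3(3u+2)^2,\qquad u^3+u^2-1=0 .
\]
This cubic is irreducible and has one real root $u_0$, with $0<u_0<0.755$. Let $w_0,w_1,\bar w_1$ be the three values of $w$. Then $0<w_0<0.755^3\cdot4.265^2<8$. The norms of $u$ and $3u+2$ are $1$ and $23$, so $w_0|w_1|^2=529$. Hence $|w_1|>8>w_0$, and $\Sigma(\one)$ consists of the eigenvalues coming from $w_1$ and $\bar w_1$.

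If $w_1^n=\bar w_1^n$ for some $n\ge1$, then the element $w^n$ of a cubic field has at most two conjugates. It is then rational, which gives $|w_1|=w_0$, a contradiction. So $w_1/\bar w_1$ is not a root of unity, and Lemma \ref{lem:limit}(b) applies.
\end{proof}

\subsection{Symplectic Grassmannians}

Let $X=\IG(k,2n)$, of index $\tau=2n-k+1$, and let $\mathcal S$ be the tautological subbundle. Put $e_j=c_j(\mathcal S^*)$ and $\sigma_j=c_j(\C^{2n}/\mathcal S)$. Define
\[
\mathsf e(t)=\sum_{j=0}^k(-1)^je_jt^j,\qquad \sigma(t)=\sum_{j=0}^{\tau-1}\sigma_jt^j .
\]
There are no quantum corrections in degrees below $\tau$, so $\mathsf e(t)\sigma(t)\equiv1 \pmod{t^\tau}$. By \cite[Theorem 1.5]{BKT},
\begin{equation}\label{eq:BKT}
\sigma_s^2+2\sum_{i\ge1}(-1)^i\sigma_{s+i}*\sigma_{s-i}=(-1)^{\tau-1-s}\sigma_{2s-\tau}\qquad(n-k<s\le n),
\end{equation}
where $\sigma_j=0$ unless $0\le j<\tau$.

Given a character $\rho$, let $z_1,\dots,z_k$ be the numbers whose elementary symmetric functions are the $\rho(e_j)$. Put $P^\pm(z)=\prod_i(z\pm z_i)$.

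\begin{lemma}\label{lem:bethe}
There is a monic even polynomial $U$ of degree $2n-2k$ such that
\begin{equation}\label{eq:bethe}
z^{2n+1}=z\,U P^+P^-+\tfrac12\big(P^--(-1)^kP^+\big).
\end{equation}
\end{lemma}

\begin{proof}
Apply $\rho$ to all coefficients, and set $\tilde\sigma(t)=\sigma(t)+t^\tau/2$. Relations \eqref{eq:BKT} say that $\tilde\sigma(t)\tilde\sigma(-t)\equiv B(t)\pmod{t^{2n+2}}$, where $B$ is even, $B(0)=1$ and $\deg B\le2n-2k$. Reducing modulo $t^\tau$ gives $\sigma(t)\equiv B(t)\mathsf e(-t)$. Both sides have degree less than $\tau$, so they are equal. Substitute this in the first congruence and divide by $B$. Since $2\tau\ge2n+2$, we obtain
\[
B(t)\mathsf e(t)\mathsf e(-t)+\tfrac12\big(t^\tau\mathsf e(t)+(-t)^\tau\mathsf e(-t)\big)\equiv1\pmod{t^{2n+2}} .
\]
The left side has degree at most $2n+1$, so this is an equality. Put $t=1/z$ and multiply by $z^{2n+1}$.
\end{proof}

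The classes $e_1,\dots,e_k$ are nonzero and effective, so $\rho_+(e_j)>0$. Below we also write $e_j$ for the elementary symmetric functions.

\begin{proposition}\label{prop:IG38}
For $\IG(3,8)$, the set $\Sinf$ is uncountable for some reference state.
\end{proposition}

\begin{proof}
Take $\rho=\rho_+$ and put $w=z^2$. Equation \eqref{eq:bethe} becomes
\[
w^4-w-e_2=(w+p)\prod_{i=1}^3(w-z_i^2)
\]
for some number $p$. Put $t=e_3^2$. Comparing coefficients gives
\[
e_1^2-2e_2=p,\qquad e_2^2-2e_1e_3=p^2,\qquad t=p^3+1,\qquad e_2=pt .
\]
Hence $p\ne0$, $e_1^2=p(1+2t)$ and $2e_1e_3=p^2(t^2-1)$. Squaring the last equation gives $4t(1+2t)=(t-1)(t^2-1)^2$, that is,
\[
t^5-t^4-2t^3-6t^2-3t-1=0 .
\]
In the variable $s=t-1$ this polynomial is $s^5+4s^4+4s^3-8s^2-20s-12$. Its $2$-adic Newton polygon is a single segment of slope $-2/5$, so it is irreducible over $\mathbb Q$. The five roots $t_i$ satisfy $\sum t_i^{-2}=3^2-2\cdot6<0$. Thus $\rho_+(e_3^2)$ has a nonreal conjugate. Since $e_3^2$ has degree $6=\tau$, the conclusion of Lemma \ref{lem:galois} fails. Apply Lemma \ref{lem:limit}(c).
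\end{proof}

\begin{proposition}\label{prop:IG}
Fix $k\ge3$. For all sufficiently large $n$, the set $\Sinf$ of $\IG(k,2n)$ is uncountable for some reference state.
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{lem:limit}(c), Lemma \ref{lem:galois} then applies for infinitely many $n$, and we consider only these $n$.

Step 1. The roots $z_i$ attached to $\rho_+$ lie on a circle when $n$ is large.

For any character, evaluating \eqref{eq:bethe} at a root $z_i$ of largest modulus gives
\begin{equation}\label{eq:house}
\max_i|z_i|\le2^{(k-1)/\tau},
\end{equation}
and the right side tends to $1$ as $n\to\infty$. Let $K$ be the compact set of $z\in\C^k$ such that all $|z_i|\le1$ and all $e_j(\omega z)$ are real for some $\omega\in S^1$. For $0<j<k$, consider the homogeneous polynomial
\[
T_j=e_j^ke_k^{k-j}-e_{k-j}^ke_k^j .
\]
If all $|z_i|=1$ and all $e_j(z)$ are real, then $e_k=\pm1$ and $e_{k-j}=e_ke_j$. So $T_j$ vanishes on $K\cap\{|e_k|=1\}$. By compactness there is an integer $l$, independent of $n$, such that $|T_je_k^l|\le1/2$ on $K$ for all $j$.

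By Lemma \ref{lem:galois}, \eqref{eq:house} and homogeneity, all conjugates of the algebraic integer $\rho_+(T_je_k^l)$ have modulus less than $1$ when $n$ is large. Hence $\rho_+(T_j)=0$.

Now take $\rho=\rho_+$, and put $y_i=z_i/e_k^{1/k}$ using the positive root. Then $e_k(y)=1$, and positivity gives $e_j(y)=e_{k-j}(y)$. So the multiset $\{y_i\}$ is stable under inversion, and $\Phi(y)=\prod_i(y+y_i)$ satisfies $\Phi(1/y)=y^{-k}\Phi(y)$. By \eqref{eq:bethe}, there is $b\neq0$ such that
\begin{equation}\label{eq:div}
\prod_i(y-y_i)\quad\text{divides}\quad y^{2n+1}-b\,\Phi(y).
\end{equation}
Evaluating at $y_i$ and at $1/y_i$ gives $y_i^{4n+2-k}=1$. In particular $|y_i|=1$.

Step 2. All $y_i$ tend to $1$ as $n\to\infty$.

The bundle $\mathcal S^*$ is globally generated, so its Schur classes are nonnegative combinations of Schubert classes. Hence $s_\lambda(y_1,\dots,y_k)\ge0$ for every partition $\lambda$ with $|\lambda|<\tau$. At a limit point of $(y_1,\dots,y_k)$, all Schur polynomials, and so all skew Schur polynomials, are nonnegative. Thus all minors of the Toeplitz matrix $(e_{j-i})$ are nonnegative there. By the theorem of Aissen, Schoenberg and Whitney \cite{ASW}, the polynomial $\sum e_jt^j$ then has only negative real roots. So the coordinates of the limit point are positive, and hence equal to $1$.

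Step 3. Conclusion.

For large $n$ we can write $y_i=e^{\sqrt{-1}\vartheta_i}$ with $|\vartheta_i|<\pi/2$. The function
\[
\log\big|b\,\Phi(e^{\sqrt{-1}\vartheta})\big|=\log|b|+\sum_i\log\Big(2\cos\frac{\vartheta-\vartheta_i}2\Big)
\]
has negative second derivative on $(-\pi/2,\pi/2)$. By \eqref{eq:div} it has at least $k\ge3$ zeros there, counted with multiplicity. This contradicts Rolle's theorem.
\end{proof}

This completes the proof of Theorem \ref{thm:main3}.

\appendix
\section{Arguments of sums of roots of unity}

The roots of unity in $\mathbb Q(\mu_n)$ are the elements of $\pm\mu_n$. If a nonzero $\alpha\in\mathbb Q(\mu_n)$ has rational argument, then $\alpha/\bar\alpha$ is one of them. Hence
\begin{equation}\label{eq:cyc}
\arg\alpha\in\frac{\pi}{2n}\mathbb Z,\qquad\text{and}\quad\arg\alpha\in\frac\pi n\mathbb Z\ \text{ if $n$ is even}.
\end{equation}

\begin{lemma}\label{lem:sums}
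(a) Let $1\le k\le n/2$. All sums of $k$ distinct elements of $\mu_n$ have rational argument if and only if $k\le2$ or $(k,n)\in\{(3,6),(3,9),(4,8)\}$.

(b) Let $\zeta=e^{\pi i/m}$. All sums $\sum_{j=0}^{m-1}\pm\zeta^j$ have rational argument if and only if $m\le6$.
\end{lemma}

\begin{proof}
We first prove sufficiency. Call a number \emph{short} if it is a real multiple of a sum of at most two roots of unity. Short numbers have rational argument.

The sums in (b) are short for $m\le6$. This is clear for $m\le2$. For $m=3$ they lie in $\{0\}\cup2\mu_6$. For $m=6$ they have the form $a+ib$ with $a,b\in\{0\}\cup2\mu_6$. For $m=4$, write them as $(\pm1\pm i)+\zeta(\pm1\pm i)$. For $m=5$ they are signed sums of the elements of $\mu_5$. Adding or subtracting the zero sum of $\mu_5$ leaves at most two terms, each with the same coefficient $\pm2$.

In (a), the case $k\le2$ is clear. For $(3,6)$ and $(4,8)$, a subset either contains an antipodal pair, which cancels, or gives a sum as in (b) with $m=k$. For $(3,9)$, if two exponents are congruent modulo $3$, then the two corresponding roots add up to a root of unity, and the sum is short. Otherwise the exponents $a,b,c$ are distinct modulo $3$. Then $a+b+c$ is congruent modulo $9$ to one of $3a,3b,3c$, say to $3b$. So $a+c\equiv2b \pmod 9$, and the sum is a real multiple of the root with exponent $b$.

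Next we prove necessity in (a). Let $3\le k<n/2$, $\vartheta=\pi/n$ and $\eta=e^{2i\vartheta}$. Put $\alpha=1+\eta+\dots+\eta^{k-2}+\eta^k$. Then
\[
e^{-i(k-1)\vartheta}\alpha=\frac{\sin k\vartheta\,\cos2\vartheta}{\sin\vartheta}+2i\sin\vartheta\cos k\vartheta .
\]
The argument $\beta\in(0,\pi/2)$ of this number satisfies $\tan\beta=\tan\vartheta\,\tan2\vartheta/\tan k\vartheta$. Thus $0<\beta<\vartheta$. If $\alpha$ has rational argument, then $\beta=\vartheta/2$ by \eqref{eq:cyc}. For $k\ge4$ this is impossible, because
\[
\tan\beta\le\tfrac12\tan\vartheta\,(1-\tan^22\vartheta)<\tfrac12\tan\vartheta\,\big(1-\tan^2\tfrac\vartheta2\big)=\tan\tfrac\vartheta2 .
\]
For $k=3$ it requires
\[
0=\operatorname{Im}\big(e^{-5i\vartheta/2}\alpha\big)=\sin\tfrac\vartheta2\,(2\cos3\vartheta-1),
\]
so $n=9$. If $k=n/2\ge5$, take the sum just constructed with $k-2$ terms, and add the antipodal pair $\eta^{k-1},\eta^{2k-1}$.

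Finally, in (b) let $m\ge7$ and $\varphi=\pi/m$. We have
\[
\sum_{j=0}^{m-1}\zeta^j-2\zeta^2=\frac{2\zeta}{1-\zeta}\,\alpha,\qquad
\alpha=\zeta^{-1}-\zeta+\zeta^2=\cos2\varphi-2i\sin\varphi\,(1-\cos\varphi).
\]
The factor $2\zeta/(1-\zeta)$ has rational argument. The argument of $\alpha$ is $-\beta$, where $\beta\in(0,\pi/2)$ and
\[
\tan\beta=\tan\frac\varphi2\cdot\frac{2\sin^2\varphi}{1-2\sin^2\varphi}.
\]
Since $\sin\varphi<1/2$, we get $0<\beta<\pi/(2m)$. As $\alpha\in\mathbb Q(\mu_{2m})$, its argument is irrational by \eqref{eq:cyc}.
\end{proof}

\end{document}
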